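\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{A short proof of the signature zero theorem\\ for atoroidal surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lafont--Miller--Ruffoni on type-preserving embeddings of mapping class groups and atoroidal surface bundles of signature zero. The embeddings all come from one construction, a cover whose fiber is the set of Sylow $2$-subgroups of a finite group.
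\end{abstract}

\section{Introduction}

By a theorem of Thurston, a closed $3$-manifold that fibers over the circle with fiber of genus at least two is hyperbolic exactly when it is \emph{atoroidal}, meaning that its fundamental group contains no $\Z^2$. One dimension higher, the first atoroidal surface bundles over aspherical surfaces were found by Kent--Leininger. Their examples come from the following result \cite[Thm 2]{KL}, in which $M_{4_1}$ is the figure-eight knot complement.

\begin{thm}[Kent--Leininger]\label{thm:KL}
There is a homomorphism from $\pi_1(M_{4_1})$ to the mapping class group of the thrice-punctured torus that sends every loxodromic element to a pseudo-Anosov class.
\end{thm}

Closed hyperbolic $4$-manifolds have signature zero, so the signature is a natural first test of whether these bundles can be hyperbolic. Lafont--Miller--Ruffoni \cite[Thms 1.3, 1.4]{LMR} showed that infinitely many of them pass it. The aim of this note is to give a simpler proof of their two theorems.

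Surfaces and bundles are oriented, and $S_g$ is the closed connected surface of genus $g$. A homomorphism of mapping class groups is \emph{type-preserving} if it takes periodic, reducible and pseudo-Anosov classes to classes of the same kind. A monodromy is \emph{purely pseudo-Anosov} if it takes every non-trivial element to a pseudo-Anosov class.

\begin{thm}[Lafont--Miller--Ruffoni]\label{thm:main}
Let $X$ be a finite, possibly empty, subset of a closed connected surface $S$, and suppose that $S_X=S\setminus X$ has negative Euler characteristic.
\begin{enumerate}[(1)]
\item For infinitely many $g\ge2$, there is an injective, type-preserving homomorphism $\iota:\Mod(S_X)\to\Mod(S_g)$.
\end{enumerate}
Further, let $M$ be a connected CW-complex, $\varphi:\pi_1(M)\to\Mod(S_X)$ a homomorphism, and $u:\Sigma\to M$ a map from a closed connected surface. Write $E_\iota$ for the $S_g$-bundle over $\Sigma$ with monodromy $\iota\circ\varphi\circ u_*$.
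\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item If $u_*[\Sigma]=0$ in $H_2(M;\Z)$, then the signature $\sigma(E_\iota)$ is zero.
\item If the monodromy is purely pseudo-Anosov, then $E_\iota$ is atoroidal.
\end{enumerate}
\end{thm}

\begin{thm}[Lafont--Miller--Ruffoni]\label{thm:bundles}
Atoroidal $S_g$-bundles over $S_h$ of signature zero exist for infinitely many $g\ge2$ and infinitely many $h\ge2$, chosen independently. Their total spaces realize infinitely many homeomorphism types.
\end{thm}

The difficulty lies in Theorem \ref{thm:main}(1). One needs a cover of $S$, ramified at every point over $X$, to which the \emph{whole} mapping class group lifts as a group. For $X=\varnothing$, Aramayona--Leininger--Souto \cite[\S3]{ALS} found such covers in two ways: from a self-normalizing Sylow $2$-subgroup of a subdirect product of copies of $\mathrm{Sym}(3)$, and from powers of $\PSL_2(\mathbb F_p)$. The proof in \cite[\S3.2]{LMR} adapts the second method to punctured surfaces. It uses Hall's lemma on products of simple groups, the automorphisms and maximal subgroups of $\PSL_2(\mathbb F_p)$, a theorem on commutators of generating pairs in that group, and three families of representations with coprimality conditions. (A shorter route through characteristic covers is proposed in \cite[\S3.1]{LMR}, but it has a gap; see Remark \ref{rem:char}.)

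We return to the Sylow idea of \cite{ALS}, and take the \emph{set of all} Sylow $2$-subgroups of a finite characteristic quotient of $\pi_1(S_X)$ as the fiber of the cover. This is a geometric form of the Frattini argument. Homeomorphisms then lift canonically, whatever the quotient is, so there is no condition on normalizers or automorphisms to verify. Ramification reduces to the fact that a rotation of order $m$ cyclically permutes the reflections of a regular $m$-gon, for $m$ odd. Letting $m$ grow gives infinitely many genera. The closed case is included, so we do not use the embedding theorem of \cite{ALS}.

The remaining steps follow the outline of \cite{LMR} and rest on classical arguments, which we include. For the signature we use Hirzebruch's formula, in place of the computation of $H_2(\Mod(S_g))$ or the bordism argument of \cite{LMR}. As in that paper, Theorem \ref{thm:KL} is needed only to deduce Theorem \ref{thm:bundles}.

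Recently Lafont--Rao--Sun \cite{LRS} used the good pants construction to find, for each of the branched covers allowed by Kent--Leininger, infinitely many base surfaces giving signature zero. Appendix \ref{app}, which is not needed for the theorems above, shows that every base surface does.

\section{Background}

\subsection{Surface bundles}

Let $g\ge2$. Earle--Eells \cite{EE} proved that $B\Diff^+(S_g)$ is a $K(\Mod(S_g),1)$. Thus every homomorphism from the fundamental group of a connected CW-complex to $\Mod(S_g)$ is the monodromy of an $S_g$-bundle, unique up to isomorphism. In this section $p:E\to\Sigma$ is an $S_g$-bundle over a closed connected surface. The next lemma is standard; compare \cite[Lem 1.2]{Bow}.

\begin{lem}\label{lem:ator}
If the monodromy of $E$ is purely pseudo-Anosov, then $E$ is atoroidal.
\end{lem}

\begin{proof}
Recall that a pseudo-Anosov class has virtually cyclic centralizer and fixes no non-trivial conjugacy class of $\pi_1(S_g)$. Suppose $\Z^2\cong A<\pi_1(E)$. By the first fact $\pi_1(\Sigma)$ contains no $\Z^2$, so $A$ contains an element $a\ne1$ of the fiber group $\pi_1(S_g)$. The fiber group contains no $\Z^2$ either, so some $b\in A$ has $p_*(b)\neq1$. The monodromy of $p_*(b)$ fixes the conjugacy class of $a$, contradicting the second fact.
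\end{proof}

\subsection{The signature}

Let $e\in H^2(E)$ be the Euler class of the vertical tangent bundle $T_vE$. Since $TE\cong T_vE\oplus p^*T\Sigma$ and $T\Sigma$ is stably trivial, $p_1(TE)=e^2$. As in Atiyah \cite{At}, Hirzebruch's signature theorem gives
\begin{equation}\label{eq:sig}
3\sigma(E)=\langle e^2,[E]\rangle=\langle p_!(e^2),[\Sigma]\rangle,
\end{equation}
where $p_!$ is integration along the fiber. The class $p_!(e^2)$ is defined for $S_g$-bundles over any CW-complex, and it is natural under pullback.

\subsection{Teichm\"uller maps}

Give $S$ a complex structure, and let $\Homeo^+(S,X)$ be the group of orientation-preserving homeomorphisms of $S$ that preserve $X$. An element of this group is a \emph{Teichm\"uller map} if it is conformal, or if it is quasiconformal with Beltrami coefficient $t\bar q/|q|$. Here $0<t<1$ is a constant, and $q\neq0$ is a quadratic differential that is holomorphic on $S_X$ and has at worst simple poles on $X$. We use the following classical result; see \cite{Ab}.

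\begin{thm}[Teichm\"uller]\label{thm:teich}
If $\chi(S_X)<0$, each class in $\Mod(S_X)$ contains exactly one Teichm\"uller map.
\end{thm}

\section{Type-preserving lifts from Sylow subgroups}\label{sec:lifts}

Let $S$ and $X$ be as in Theorem \ref{thm:main}, and put $\pi=\pi_1(S_X)$ and $n=|X|$. Fix an odd integer $m\ge\max\{3,2n\}$, and let
\[
D=\langle r,s\mid r^m=s^2=1,\ srs=r^{-1}\rangle
\]
be the dihedral group of order $2m$. Its Sylow $2$-subgroups are the $m$ groups $\langle r^is\rangle$. Since $r^j(r^is)r^{-j}=r^{i+2j}s$ and $m$ is odd, a rotation of order $m$ permutes them in a single cycle.

\subsection{The cover}

\begin{lem}\label{lem:dihedral}
There is a surjection $\pi\to D$. Given $x\in X$, it can be chosen to send a loop around $x$ to a rotation of order $m$.
\end{lem}

\begin{proof}
Write $\pi=\langle a_i,b_i,c_1,\dots,c_n\mid\prod[a_i,b_i]=\prod c_j\rangle$, where $c_1$ is the loop around $x$. If $n\ge2$, eliminating $c_n$ leaves a free basis of size $1-\chi(S_X)\geq 2$; send $c_1$ to $r$ and the rest of the basis to $s$. If $n=1$, the genus is positive; send $a_1,b_1,c_1$ to $r,s,r^2$. If $n=0$, the genus is at least two; send $a_1,a_2$ to $r,s$. In the last two cases the other generators go to $1$.
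\end{proof}

\begin{prop}\label{prop:cover}
There is a connected finite branched cover $\kappa:\wt S\to S$, unbranched outside $X$, with the following properties.
\begin{enumerate}[(a)]
\item There is a homomorphism $\Homeo^+(S,X)\to\Homeo^+(\wt S)$, $f\mapsto\wt f$, that satisfies $\kappa\circ\wt f=f\circ\kappa$ and takes isotopies to isotopies.
\item The degree of $\kappa$ is at least $m$, and so is its local degree at every point of $Y=\kappa^{-1}(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the intersection of the kernels of the finitely many homomorphisms $\pi\to D$. It is a characteristic subgroup of finite index, so $\Aut(\pi)$ acts on the finite set
\[
\Omega=\{\text{Sylow $2$-subgroups of }\pi/N\}.
\]
In particular $\pi$ acts on $\Omega$ by conjugation, and this action is transitive by Sylow's theorem. Regard $\pi$ as the deck group of the universal cover $U$ of $S_X$. Then
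\[
(U\times\Omega)/\pi\longrightarrow U/\pi=S_X
\]
is a connected cover with fiber $\Omega$. Define $\kappa:\wt S\to S$ by filling in the punctures.

(a) The lifts to $U$ of all elements of $\Homeo^+(S,X)$ form a group $H$, in which $\pi$ is normal with quotient $\Homeo^+(S,X)$. This group acts on $\pi$ by conjugation, hence on $\Omega$, hence diagonally on $U\times\Omega$. Therefore $H/\pi$ acts on $(U\times\Omega)/\pi$, covering its action on $S_X$. An isotopy lifts to a path in $H$, along which the action on the discrete group $\pi$ is constant, so it induces an isotopy of the cover. These homeomorphisms and isotopies extend over the punctures.

(b) A surjection $\pi\to D$ factors through $\pi/N$, and surjections of finite groups carry Sylow subgroups onto Sylow subgroups. Lemma \ref{lem:dihedral} thus gives a $\pi$-equivariant map from $\Omega$ onto the set of $m$ Sylow $2$-subgroups of $D$. So $|\Omega|\ge m$. Given $x\in X$, we may arrange that the loop $c$ around $x$ acts on the target as an $m$-cycle. Every $\langle c\rangle$-orbit in $\Omega$ then has at least $m$ elements. The sizes of these orbits are the local degrees of $\kappa$ over $x$.
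\end{proof}

\subsection{The induced homomorphism}

By (a), the formula $\iota[f]=[\wt f]$ defines a homomorphism $\iota:\Mod(S_X)\to\Mod(\wt S)$. Its properties follow from (b) by familiar arguments of Birman--Hilden theory. The use of Teichm\"uller theory for injectivity goes back to Maclachlan--Harvey \cite{MH}; see also \cite[Lem 10]{ALS} and \cite{MW}.

\begin{prop}\label{prop:iota}
The genus of $\wt S$ is at least $1+m/4$, and $\iota$ is type-preserving and injective.
\end{prop}

\begin{proof}
\emph{Genus.} Let $C\subset S_X$ be a possibly empty multicurve, and let $R$ be a component of $S\setminus C$ with $\chi(R\setminus X)\le-1$. Suppose a component $\wt R$ of $\kappa^{-1}(R)$ has degree $d$ over $R$. By (b) it contains at most $dn/m\le d/2$ points of $Y$, so
\begin{equation}\label{eq:chi}
\chi(\wt R)=d\,\chi(R\setminus X)+|\wt R\cap Y|\le-d/2.
\end{equation}
Taking $C=\varnothing$ gives $\chi(\wt S)\le-m/2$, which is the genus bound.

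\emph{Types.} Any homomorphism preserves periodicity. A reducible class has a representative $f$ preserving a non-empty multicurve $C$ such that all components of $S_X\setminus C$ have negative Euler characteristic. By \eqref{eq:chi}, the same holds for $\wt S\setminus\kappa^{-1}(C)$. Hence the $\wt f$-invariant multicurve $\kappa^{-1}(C)$ is essential, and $\wt f$ is reducible.

If $f$ is pseudo-Anosov, pull back its two invariant measured foliations. Local degrees multiply the number of prongs, so any one-pronged singularities, which can occur only on $X$, acquire at least $m\ge3$ prongs. We obtain transverse measured foliations of the closed surface $\wt S$, which $\wt f$ scales by the same factors as $f$. So $\wt f$ is pseudo-Anosov.

\emph{Injectivity.} Choose complex structures for which $\kappa$ is holomorphic, and represent a class in $\ker\iota$ by a Teichm\"uller map $f$. If $f$ is conformal, so is $\wt f$. Otherwise $f$ has Beltrami coefficient $t\bar q/|q|$, and $\wt f$ has Beltrami coefficient $t\,\overline{\kappa^*q}/|\kappa^*q|$. At a point of $Y$ of local degree $\delta$, the order of $\kappa^*q$ is at least $\delta-2>0$, so $\kappa^*q$ is holomorphic. In both cases $\wt f$ is a Teichm\"uller map of the closed, unmarked surface $\wt S$. Being isotopic to the identity, it equals the identity by Theorem \ref{thm:teich}. Then $f\circ\kappa=\kappa$, so $f$ is the identity.
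\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bundles}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Proposition \ref{prop:iota}, as $m$ can be arbitrarily large. For (2), note that $E_\iota$ is the pullback under $u$ of the bundle over $M$ with monodromy $\iota\circ\varphi$. Let $\alpha\in H^2(M;\Z)$ be the class $p_!(e^2)$ of the latter bundle. By \eqref{eq:sig},
\[
3\sigma(E_\iota)=\langle u^*\alpha,[\Sigma]\rangle=\langle\alpha,u_*[\Sigma]\rangle=0.
\]
Part (3) is Lemma \ref{lem:ator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
The manifold $M_{4_1}$ contains an immersed closed totally geodesic surface; see \cite{Reid} and \cite[\S1]{KL}. Its orientable finite covers give, for infinitely many $h\ge2$, maps $u:S_h\to M_{4_1}$ that send every non-trivial element of $\pi_1(S_h)$ to a loxodromic. They are null-homologous, since $H_2(M_{4_1};\Z)=0$ by Alexander duality. Apply Theorem \ref{thm:main} with $\varphi$ the homomorphism of Theorem \ref{thm:KL}. For each such $h$ and each $g$ from part (1), the monodromy is purely pseudo-Anosov because $\iota$ preserves types. So $E_\iota$ is atoroidal of signature zero. Its Euler characteristic $4(g-1)(h-1)$ takes infinitely many values.
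\end{proof}

\begin{rem}\label{rem:char}
One cannot replace the cover of Section \ref{sec:lifts} by an arbitrary characteristic cover. In \cite[\S3.1]{LMR}, a lift to such a cover is selected by prescribing the image of a point over $X$. A ramification point has non-trivial stabilizer in the deck group, so this does not determine the lift.

In fact there may be no homomorphic choice of lifts. Take the once-punctured torus, with $\pi=\langle a,b\rangle$, and map $a,b$ to the elements $\mathbf i,\mathbf j$ of the quaternion group $Q$. This defines the cover studied in \cite{HS}. The kernel $N$ is characteristic, as $\Aut(Q)$ is transitive on generating pairs. The lifted mapping classes form the extension
\[
1\to Q\to\Aut^+(\pi)/N\to\SL_2(\Z)\to1 .
\]
The involution $\tau\in\Aut^+(\pi)$ inverting $a$ and $b$ lies over $-I$ and acts on $Q$ as conjugation by $\mathbf k$. Suppose a section sends $-I$ to $w\tau$, with $w\in Q$. Since $-I$ is central, the class of $w\mathbf k$ in $Q/\{\pm1\}=(\Z/2)^2$ is $\SL_2(\Z)$-invariant, hence trivial. Thus $w=\pm\mathbf k$ and $(w\tau)^2=-1\neq1$, a contradiction. The main theorems of \cite{LMR} are unaffected, because of the second construction given there.
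\end{rem}

\appendix
\section{Appendix: branched covers of torus bundles}\label{app}

For each $g\ge4$, the atoroidal $S_g$-bundles of Kent--Leininger are obtained by lifting mapping classes through a branched cover of the torus of the kind below \cite[Prop 20]{KL}. The next proposition therefore shows that \emph{all} of them have signature zero. This gives another proof of Theorem \ref{thm:bundles}, valid for every $g\ge4$ if the base genera are allowed to depend on $g$. The method is that used by Atiyah \cite{At} and Hirzebruch \cite{Hir} for ramified covers.

\begin{prop}
Let $\kappa:S_g\to T^2$ be a branched cover with $g\geq 2$, unbranched outside a finite set $X$, and of local degree at least $2$ at every point over $X$. Let $E$ be an $S_g$-bundle over a closed surface $\Sigma$. If every class in its monodromy group is represented by a lift of an element of $\Homeo^+(T^2,X)$, then $\sigma(E)=0$.
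\end{prop}

\begin{proof}
Let $L$ be the group of all lifts to $S_g$ of elements of $\Diff^+(T^2,X)$. Its components cover components of $\Diff^+(T^2,X)$, and so they are contractible. By the Birman--Hilden theorem for fully ramified covers \cite[Thm 2.3]{MW}, lifts that are isotopic are isotopic through lifts; that is, $\pi_0(L)$ injects into $\Mod(S_g)$. Hence the structure group of $E$ reduces to $L$. This gives a smooth torus bundle $E_0\to\Sigma$ and a branched cover $K:E\to E_0$ that restricts to $\kappa$ on fibers. Let $R\subset E$ be the closed surface swept out by $\kappa^{-1}(X)$. Give $E$ the usual smooth structure of a branched cover, so that $K$ has the form $z\mapsto z^\delta$ on vertical discs normal to $R$.

We use rational cohomology. The group $\Diff^+(T^2)$ deformation retracts to $T^2\rtimes\SL_2(\Z)$ \cite{EE}, so $T_vE_0$ is pulled back from $B\SL_2(\Z)$. Its Euler class $e_0$ vanishes, because $H^2(\SL_2(\Z);\Q)=0$. On $E\setminus R$ we have $e=K^*e_0=0$. On a component of $R$ of local degree $\delta$ we have $(T_vE)^{\otimes\delta}\cong K^*T_vE_0$ as complex line bundles, so $\delta e=0$ there. Thus $e$ vanishes both on $E\setminus R$ and on an open tubular neighborhood $V$ of $R$. It lifts to $H^2(E,E\setminus R)$ and to $H^2(E,V)$, so $e^2$ comes from $H^4(E,E)=0$. Now apply \eqref{eq:sig}.
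\end{proof}

\begin{thebibliography}{LMR}
\small

\bibitem[Ab]{Ab} W. Abikoff, \emph{The real analytic theory of Teichm\"uller space}, Lecture Notes in Math. 820, Springer, 1980.

\bibitem[ALS]{ALS} J. Aramayona, C. J. Leininger, and J. Souto, \emph{Injections of mapping class groups}, Geom. Topol. 13 (2009), 2523--2541.

\bibitem[At]{At} M. F. Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[Bo]{Bow} B. H. Bowditch, \emph{Atoroidal surface bundles over surfaces}, Geom. Funct. Anal. 19 (2009), 943--988.

\bibitem[EE]{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem[HS]{HS} F. Herrlich and G. Schmith\"usen, \emph{An extraordinary origami curve}, Math. Nachr. 281 (2008), 219--237.

\bibitem[Hi]{Hir} F. Hirzebruch, \emph{The signature of ramified coverings}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 253--265.

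\bibitem[KL]{KL} A. E. Kent and C. J. Leininger, \emph{Atoroidal surface bundles}, Ann. of Math.; arXiv:2405.12067.

\bibitem[LMR]{LMR} J.-F. Lafont, N. Miller, and L. Ruffoni, \emph{On signatures of the atoroidal bundles of Kent--Leininger}, arXiv:2410.18029.

\bibitem[LRS]{LRS} J.-F. Lafont, Z. Rao, and H. Sun, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458.

\bibitem[MH]{MH} C. Maclachlan and W. J. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. (3) 30 (1975), 496--512.

\bibitem[MW]{MW} D. Margalit and R. R. Winarski, \emph{The Birman--Hilden theory}, arXiv:1703.03448.

\bibitem[Re]{Reid} A. W. Reid, \emph{Totally geodesic surfaces in hyperbolic $3$-manifolds}, Proc. Edinburgh Math. Soc. (2) 34 (1991), 77--88.

\end{thebibliography}

\end{document}
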